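\documentclass[a4paper, 11pt, reqno]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm, mathtools}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\e}{\varepsilon}

\keywords{Contactless rebound, singular damping, vanishing viscosity.}
\subjclass[2020]{74F10, 34E15, 70F35.}

\begin{document}

\title[A short proof of contactless rebound]{A short proof of contactless rebound for a spring-mass model in a viscous fluid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a short and self-contained proof of the rebound theorem of Gravina, Schwarzacher, Sou\v{c}ek, and T\r{u}ma for a reduced model of an elastic body approaching a wall in a viscous fluid. If the body stayed on the wall in the vanishing viscosity limit, the drag would have to balance the elastic force. Testing this balance against two bump functions gives a contradiction, under a weaker assumption on the drag than the original one. We also derive the companion result, that a rigid shell sticks to the wall, from a single energy inequality in a moving frame.
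\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Under no-slip boundary conditions, the resistance that a viscous incompressible fluid opposes to a smooth rigid body becomes singular near a wall, and it prevents collisions in finite time (see \cite{Brenner, Hesla, Hillairet, HT, Starovoitov}). Elasticity has long been proposed as the reason why bodies bounce nevertheless \cite{DSH}. Rebound without contact has since been computed both in resolved simulations \cite{Corti, Fara} and with a thin film model \cite{Richter}.

Gravina, Schwarzacher, Sou\v{c}ek, and T\r{u}ma \cite{GSST} gave a rigorous treatment for a system of two ODEs, which describes a shell with an inner mass attached to it by a spring. Their main theorem states that a rebound survives the vanishing viscosity limit if the singularity of the drag depends strongly enough on the elongation of the spring. They also showed that the shell sticks to the wall if the drag does not depend on the elongation.

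We reprove both results. Our proof of the rebound theorem is organized around one question.
\begin{itemize}
\item[(Q)] \emph{Can the fluid hold the shell on the wall while the spring pulls it away?}
\end{itemize}
If it can, then the drag converges to the opposite of the elastic force in the sense of distributions. A first test function shows that the shell begins to rise while the drag is still strong, so that it never comes very close to the wall. A second one shows that the fluid must exert a definite impulse later, when the drag is weak. This is possible only if the shell has come very close to the wall.

Let us compare this with the argument in \cite{GSST}, the only earlier proof known to us. (All numbering refers to the arXiv version of November 2020, which is the text we have used.) From that paper we keep the physical mechanism, the argument by contradiction, the energy identity, the limiting oscillator, and the idea of integrating the equation over the times of descent. The simplifications are the following.
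\begin{itemize}
\item[$(i)$] Steps 2 and 4 of the original rebound proof are two separate arguments, each based on mean value points and a double integration over nested time intervals. Both are replaced by the weak limit \eqref{balance}.
\item[$(ii)$] We compare two primitives of the drag and never solve for the minimal distance. Power laws and the separate logarithmic case then disappear from the proof.
\item[$(iii)$] The limiting motion of the spring follows from Gronwall's inequality, with no compactness argument.
\item[$(iv)$] The long computation behind the sticking result \cite[Proposition 3.7]{GSST} is replaced by the inequality \eqref{moving}.
\end{itemize}
Integrating the drag with respect to the distance is a classical device in no-collision proofs \cite{Hillairet, Starovoitov}. For a single rigid particle, the vanishing viscosity limit was studied by Maury \cite{Maury} (see also \cite{Lefebvre}), and our quantities $\mu\Phi_i(h)$ play the role of his adhesion potential. None of these results is used below: we rely only on textbook facts about ODEs.

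\subsection{Structure of the paper}
Section \ref{sec:model} recalls the model. The results are stated in Section \ref{sec:statements} and proved in Section \ref{sec:proofs}, and Section \ref{sec:summary} collects some consequences. Appendix \ref{app} goes beyond \cite{GSST} by showing that the shell never returns to the wall. The proofs of the two theorems do not depend on it.

\section{The spring-mass model}
\label{sec:model}

Let $h > 0$ be the distance between the shell and the wall, and let $\xi$ be the elongation of the spring. The model of \cite{GSST} reads
\begin{equation}
\label{ode}
\left\{
\begin{array}{l}
\ddot h - \ddot \xi = a b(\xi), \\[2pt]
\ddot h = - b(\xi) - \mu \D(h,\xi) \dot h, \\[2pt]
h(0) = h_0,\quad \dot h(0) = \dot h_0,\quad \xi(0) = \xi_0,\quad \dot \xi(0) = \dot \xi_0.
\end{array}
\right.
\end{equation}
The constant $a = M/m > 0$ is the mass of the shell divided by the inner mass, and $\mu > 0$ is the viscosity. The function $b \colon \RR \to \RR$ describes the spring, and $\D \colon (0,\infty) \times \RR \to (0,\infty)$ is the drag coefficient. We set
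\[
z \coloneqq h - \xi, \qquad B(y) \coloneqq \int_0^y b(w)\,dw, \qquad E \coloneqq \dot z^2 + a \dot h^2 + 2aB(\xi).
\]
The first equation in \eqref{ode} becomes $\ddot z = ab(\xi)$, and differentiation gives the balances of energy and momentum,
\begin{equation}
\label{laws}
\dot E = -2a\mu \D(h,\xi)\dot h^2, \qquad \frac{d}{dt}\big(\dot z + a \dot h\big) = -a\mu\D(h,\xi)\dot h.
\end{equation}

\section{Well-posedness and the vanishing viscosity limit}

\subsection{Statement of the main results}
\label{sec:statements}
The labels (B.1)--(B.4) and (D.1)--(D.6) are those of \cite{GSST}. The standing assumptions are:
\begin{itemize}
\item[(B.1)] $b$ is locally Lipschitz;
\item[(B.2)] $B(y) \to \infty$ as $|y| \to \infty$;
\item[(D.1)] $\D$ is locally Lipschitz;
\item[(D.2)] $\D(h,\xi) \ge ch^{-\alpha}$ for all $(h,\xi)$, with constants $c > 0$ and $\alpha \ge 1$.
\end{itemize}

\begin{prop}
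\label{global}
For every $\mu > 0$ and all initial data with $h_0 > 0$, problem \eqref{ode} has a unique solution $(h_\mu, \xi_\mu)$ on $[0,\infty)$, and $h_\mu > 0$ at all times.
\end{prop}

From now on, except in Lemma \ref{impulse} and in the proof of Proposition \ref{global}, we assume that $\xi_0 = \dot\xi_0 = 0$ and $b(0) = 0$. We put
\[
H(t) \coloneqq \max\{0, h_0 + \dot h_0 t\}.
\]
When $\dot h_0 < 0$, we write $v \coloneqq -\dot h_0$ and $t_0 \coloneqq h_0/v$, and we define $\zeta \colon [0,\infty) \to \RR$ by
\begin{equation}
\label{zeta}
\zeta = 0 \ \text{ on } [0,t_0], \qquad \ddot \zeta + ab(\zeta) = 0 \ \text{ on } (t_0,\infty), \qquad \zeta(t_0^+) = 0, \quad \dot\zeta(t_0^+) = v.
\end{equation}
Since $\dot\zeta^2 + 2aB(\zeta) = v^2$ for $t > t_0$, this function is globally defined and bounded by (B.2). The pair $(H,\zeta)$ describes a shell that falls freely and then stays on the wall.

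The first theorem concerns rigid shells. We shall use the conditions
\begin{itemize}
\item[(B.3)] $B \ge 0$;
\item[(D.3$'$)] $\D = \D(h)$ does not depend on $\xi$.
\end{itemize}
Condition (D.3) of \cite{GSST} requires in addition that $\D(h)$ be comparable to a power of $h$, so the next statement contains \cite[Theorem 3.2]{GSST}.

\begin{thm}
\label{stick}
The following hold as $\mu \to 0^+$.
\begin{itemize}
\item[$(i)$] If $\dot h_0 < 0$, then $(h_\mu,\xi_\mu) \to (H,0)$ uniformly on $[0,t_0]$.
\item[$(ii)$] If $\dot h_0 \ge 0$, then $(h_\mu,\xi_\mu) \to (H,0)$ locally uniformly on $[0,\infty)$.
\item[$(iii)$] If $\dot h_0 < 0$ and \textup{(B.3)}, \textup{(D.3$'$)} hold, then $(h_\mu,\xi_\mu) \to (H,\zeta)$ locally uniformly on $[0,\infty)$.
\end{itemize}
\end{thm}

For deformable shells, the assumptions of \cite{GSST} are:
\begin{itemize}
\item[(B.4)] $yb(y) > 0$ for $y \ne 0$;
\item[(D.4)] $\xi \mapsto \D(h,\xi)$ is non-decreasing for each $h > 0$;
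\item[(D.5)] $\D(h,-\delta_1) \ge c_1h^{-\gamma_1}$ for all $h > 0$, with constants $\delta_1, c_1 > 0$ and $\gamma_1 \ge \alpha$;
\item[(D.6)] $\D(h,-\delta_2) \le \gamma(h)h^{-\gamma_1}$ for all $h > 0$, with a constant $\delta_2 > 0$ and a function $\gamma \ge 0$ such that $\int_0^r \gamma(y)y^{-1}\,dy \to 0$ as $r \to 0^+$.
\end{itemize}
The last two enter our proof only through the following consequence (see Lemma \ref{ratio}):
\begin{itemize}
\item[(D.7)] for some $\delta_1, \delta_2 > 0$, the functions $\Phi_i(h) \coloneqq \int_h^{h_0}\D(y,-\delta_i)\,dy$, $i = 1,2$, satisfy
\[
\Phi_2(h)/\Phi_1(h) \to 0 \quad \text{ as } h \to 0^+.
\]
\end{itemize}

Let $\dot h_0 < 0$. By (B.2) and (B.4), there is exactly one $y^- < 0$ with $2aB(y^-) = v^2$, and the level set $\{\dot\zeta^2 + 2aB(\zeta) = v^2\}$ is a closed curve that contains no equilibrium. Hence, after $t_0$, the function $\zeta$ increases to a positive maximum and then decreases, with $\dot\zeta < 0$, until it reaches $y^-$. If $y^- < -\delta_2$, we let $t_1 < t_* < t_2$ be the times in this first descent at which
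\[
\zeta(t_1) = 0, \qquad \zeta(t_*) = -\delta_2, \qquad \zeta(t_2) = y^-.
\]
We can now state the rebound theorem.

\begin{thm}
\label{rebound}
Assume \textup{(B.4)}, \textup{(D.4)}, and either \textup{(D.5)--(D.6)} or only \textup{(D.7)}. If $\dot h_0 < 0$ and $y^- < -\delta_2$, then
\begin{equation}
\label{max}
\liminf_{\mu \to 0^+}\ \max_{[t_0,T]} h_\mu > 0 \qquad \text{ for every } T > t_*.
\end{equation}
In particular, if $\mu_n \to 0^+$ and $h_{\mu_n}$ converges pointwise, then $\lim_{n \to \infty} h_{\mu_n}(T) > 0$ for some $T > t_0$.
\end{thm}

\begin{rmk}
This contains \cite[Theorem 3.3]{GSST}. Limits there are understood after extraction, as in \cite[Lemma 3.5]{GSST}, and the proof consists in ruling out $h_{\mu_n} \to H$. The functions $h_\mu$ are equi-Lipschitz by Lemma \ref{impulse}, so every sequence has a convergent subsequence. Proposition \ref{escape} removes the extraction: it gives $\liminf_{\mu \to 0^+} h_\mu(T) > 0$ for every $T > t_*$.

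The statement in \cite{GSST} also allows $\dot h_0 > 0$, a case covered by Theorem \ref{stick}$(ii)$. For $\dot h_0 = 0$ there is no $y^- < 0$.
\end{rmk}

\subsection{Proofs of the main results}
\label{sec:proofs}
We write $x_\pm \coloneqq \max\{\pm x, 0\}$. The first lemma bounds the impulse that the fluid exerts on the descending shell.

\begin{lem}
\label{impulse}
There is a constant $L$, depending only on $a$, $b$, and the initial data, such that every solution of \eqref{ode} satisfies $|\xi|, |\dot\xi|, |\dot h|, |b(\xi)| \le L$ on its interval of existence. Moreover,
\begin{equation}
\label{sign}
\frac{d}{dt}(\dot h)_\pm + \mu\D(h,\xi)(\dot h)_\pm \le b(\xi)_\mp \qquad \text{ a.e.}
\end{equation}
If $f \colon (0,\infty) \to [0,\infty)$ is continuous and $f(h) \le \D(h,\xi)$ along the solution on $[0,t]$, then
\begin{equation}
\label{depth}
\mu\int_{h(t)}^{h_0} f(y)\,dy \le L(1+t).
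\end{equation}
\end{lem}

\begin{proof}
The bounds follow from $E \le E(0)$ and (B.2). The functions $(\dot h)_\pm$ are locally Lipschitz. On the set $\{\pm\dot h > 0\}$, the left-hand side of \eqref{sign} equals $\mp b(\xi)$ by \eqref{ode}, and elsewhere it vanishes almost everywhere. This proves \eqref{sign}. Integrating it with the lower sign, we find
\[
\mu\int_{h(t)}^{h_0} f(y)\,dy = -\mu\int_0^t f(h)\dot h\,ds \le \mu\int_0^t \D(h,\xi)(\dot h)_-\,ds \le L + Lt. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{global}]
The Picard--Lindel\"of theorem gives a unique maximal solution in $\{h > 0\}$. Apply \eqref{depth} with $f(y) = cy^{-\alpha}$. As $f$ is not integrable at zero, $h$ is bounded away from zero on bounded time intervals. By Lemma \ref{impulse}, $(h,\xi,\dot h,\dot\xi)$ is also bounded on such intervals, so the solution is global.
\end{proof}

Next, we observe that the motion of the shell controls that of the spring.

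\begin{lem}
\label{spring}
Let $\dot h_0 < 0$ and $T > 0$. There is a constant $C$, independent of $\mu$, such that
\[
\max_{[0,T]}|\xi_\mu - \zeta| \le C\max_{[0,T]}|h_\mu - H|.
\]
\end{lem}

\begin{proof}
The jumps of $\dot H$ and $\dot\zeta$ at $t_0$ both equal $v$. Thus $Z \coloneqq H - \zeta$ is of class $C^1$ and solves $\ddot Z = ab(\zeta)$, with the same initial data as $h_\mu - \xi_\mu$. Therefore
\[
(\xi_\mu - \zeta)(t) = (h_\mu - H)(t) - a\int_0^t (t-s)\big(b(\xi_\mu) - b(\zeta)\big)\,ds.
\]
Since $\xi_\mu$ and $\zeta$ are bounded uniformly in $\mu$, the claim follows from (B.1) and Gronwall's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stick}]
\textbf{Step 1: Free fall.} For an ODE whose right-hand side is locally Lipschitz in the state and in a parameter, solutions depend continuously on the parameter, uniformly on compact subintervals of the interval of existence \cite[Chapter V]{Hartman}. For $\mu = 0$, the solution of \eqref{ode} is $(H,0)$ as long as $H > 0$. This proves $(ii)$, and it proves $(i)$ on compact subsets of $[0,t_0)$. The uniform Lipschitz bounds of Lemma \ref{impulse} extend the convergence to $[0,t_0]$.

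\textbf{Step 2: Sticking.} We drop the index $\mu$ and consider the energy in the frame that moves with the initial velocity,
\[
\widetilde E \coloneqq (\dot z + v)^2 + a(\dot h + v)^2 + 2aB(\xi) = E + 2v(\dot z + a\dot h) + (1+a)v^2.
\]
It vanishes at $t = 0$, and by \eqref{laws} its derivative is at most $-2av\mu\D(h)\dot h$. Integrating and using (B.3), we obtain
\begin{equation}
\label{moving}
(\dot h(t) + v)^2 \le 2v\mu\int_{h(t)}^{h_0}\D(y)\,dy \qquad \text{ for all } t \ge 0.
\end{equation}
Fix $\e \in (0,h_0)$. For small $\mu$, inequality \eqref{moving} forces $\dot h < 0$ whenever $h = \e$, while $h(t_0) < \e$ by Step 1. Hence $h < \e$ on $[t_0,\infty)$. It follows that $h_\mu \to H$ uniformly, and Lemma \ref{spring} completes the proof of $(iii)$.
\end{proof}

\begin{lem}
\label{ratio}
Conditions \textup{(D.5)} and \textup{(D.6)} imply \textup{(D.7)}, with the same $\delta_1$ and $\delta_2$.
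\end{lem}

\begin{proof}
Since $\gamma_1 \ge 1$, for $0 < h < r \le h_0/2$ we have
\[
\Phi_1(h) \ge c_1\int_h^{2h}y^{-\gamma_1}\,dy \ge c_12^{-\gamma_1}h^{1-\gamma_1}, \qquad \Phi_2(h) \le \Phi_2(r) + h^{1-\gamma_1}\int_0^r\frac{\gamma(y)}{y}\,dy.
\]
Also, $\Phi_1(h) \to \infty$ as $h \to 0^+$ by (D.2). Divide, and let first $h \to 0^+$ and then $r \to 0^+$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rebound}]
The last assertion follows from \eqref{max}, because equi-Lipschitz functions that converge pointwise converge locally uniformly. It suffices to prove \eqref{max} for $T \in (t_*,t_2)$.

Suppose that $\max_{[t_0,T]}h_n \to 0$ for the solutions $(h_n,\xi_n)$ corresponding to some $\mu_n \to 0^+$. By Theorem \ref{stick}$(i)$ and Lemma \ref{spring}, $(h_n,\xi_n) \to (H,\zeta)$ uniformly on $[0,T]$. Let $\varphi \in C_c^\infty((t_1,T))$ satisfy $0 \le \varphi \le 1$ and $\varphi \not\equiv 0$. Since $\zeta < 0$ on $(t_1,T]$, the second equation in \eqref{ode} and (B.4) give
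\begin{equation}
\label{balance}
\int\mu_n\D(h_n,\xi_n)\dot h_n\varphi\,dt = -\int b(\xi_n)\varphi\,dt - \int h_n\ddot\varphi\,dt \ \longrightarrow\ -\int b(\zeta)\varphi\,dt > 0.
\end{equation}
We use this twice, always taking $n$ large.

\textbf{Step 1: The shell rises while the drag is strong.} Fix $t_1 < s_1 < s_2 < t_*$ with $\zeta(s_2) > -\delta_1$. Then $\xi_n > -\delta_1$ on $[0,s_2]$ and $\xi_n < 0$ on $[s_1,T]$. Taking $\varphi$ supported in $(s_1,s_2)$ in \eqref{balance}, we find $r_n \in (s_1,s_2)$ with $\dot h_n(r_n) > 0$. By \eqref{sign}, the function $(\dot h_n)_-$ is non-increasing on $[r_n,T]$, and so $\dot h_n \ge 0$ there. By (D.4), we may apply \eqref{depth} on $[0,r_n]$ with $f = \D(\cdot,-\delta_1)$, which gives
\[
\mu_n\Phi_1(h_n(r_n)) \le L(1+T).
\]
Since $h_n(r_n) \to 0$, condition (D.7) yields $\mu_n\Phi_2(h_n(r_n)) \to 0$.

\textbf{Step 2: The weak drag cannot hold it.} Now take $\varphi$ supported in $(t_*,T)$, so that $\xi_n < -\delta_2$ on the support of $\varphi$. Using (D.4), the sign of $\dot h_n$, and $h_n(T) \le h_0$, we get
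\[
\int\mu_n\D(h_n,\xi_n)\dot h_n\varphi\,dt \le \mu_n\int_{r_n}^T\D(h_n,-\delta_2)\dot h_n\,dt \le \mu_n\Phi_2(h_n(r_n)) \to 0.
\]
This contradicts \eqref{balance}.
\end{proof}

\section{Summary and concluding remarks}
\label{sec:summary}

Both theorems come from comparing the impulse of the fluid during the descent with its impulse during the ascent. For a rigid shell, the two cancel when the shell returns to a given height, and \eqref{moving} shows that no energy is then available for an upward motion. Under (D.7), the second impulse is negligible compared with the first, and the spring lifts the shell. As in \cite[Remark 3.4]{GSST}, the monotonicity (D.4) is needed only for $h \le h_0 + \e$, with any fixed $\e > 0$.

Condition (D.7) is strictly weaker than (D.5)--(D.6). The coefficient
\[
\D(h,\xi) = h^{-2}\big(2 + |\log h|\big)^{\exp \xi}
\]
satisfies (D.1), (D.2), and (D.4). It satisfies (D.7) whenever $\delta_1 < \delta_2$, since $\D(h,-\delta_2)/\D(h,-\delta_1) \to 0$ and $\Phi_1(h) \to \infty$ as $h \to 0^+$. On the other hand, (D.5) forces $\gamma_1 \le 2$, and (D.6) would then require $\gamma \ge 1$ on $(0,1)$, which is impossible. In the reduced model, a logarithmic change of the drag is therefore enough for a rebound.

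Finally, Proposition \ref{escape} shows that the energy of every limiting motion after take-off is $v^2$, whereas $E(0) = (1+a)v^2$. The fraction lost is $a/(1+a) = M/(M+m)$, as observed numerically in \cite[Section 4.1.1]{GSST}.

\appendix
\section{The motion after take-off}
\label{app}

In this appendix we describe all vanishing viscosity limits in the setting of Theorem \ref{rebound}.

\begin{prop}
\label{escape}
Under the assumptions of Theorem \ref{rebound}, let $(h,\xi)$ be the locally uniform limit of the solutions $(h_n,\xi_n)$ corresponding to some $\mu_n \to 0^+$. Then there is $\tau \in [t_1,t_*]$ such that $(h,\xi) = (H,\zeta)$ on $[0,\tau]$. On $(\tau,\infty)$, we have $h > 0$, and $(h,\xi)$ solves the equations in \eqref{ode} with $\mu = 0$, with $\dot h(\tau^+) = 0$ and $\dot\xi(\tau^+) = \dot\zeta(\tau)$. In particular,
\[
\liminf_{\mu \to 0^+} h_\mu(T) > 0 \qquad \text{ for every } T > t_*.
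\]
\end{prop}

\begin{proof}
Passing to the limit in \eqref{ode} in the sense of distributions, we see that $z = h - \xi$ is of class $C^2$ and that $\ddot z = ab(\xi)$. The drag tends to zero uniformly on compact subsets of $\{h > 0\}$, so $\ddot h = -b(\xi)$ on this open set.

Let $\tau \coloneqq \inf\{t > t_0 : h(t) > 0\}$. Theorem \ref{rebound} gives $\tau \le t_*$, while Theorem \ref{stick}$(i)$ and Lemma \ref{spring} give $(h,\xi) = (H,\zeta)$ on $[0,\tau]$. In what follows, $(p,q)$ denotes a connected component of $\{t > t_0 : h(t) > 0\}$. Note that $h(p) = 0$, and that $\tau$ is the infimum of the left endpoints $p$.

\textbf{Step 1: The shell takes off with zero speed.} For $\e \in (0,p)$, the mean value theorem gives a point of $(p-\e,p)$ at which $\dot h_n \le h_n(p)/\e$. By \eqref{sign} with the upper sign,
\[
\dot h_n(t) \le h_n(p)/\e + L(t - p + \e) \qquad \text{ for } t \ge p.
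\]
Integrate, and let first $n \to \infty$ and then $\e \to 0^+$. This gives $0 \le h(t) \le L(t-p)^2/2$. As $\ddot h$ is bounded on $(p,q)$, the limit $\dot h(p^+)$ exists, and it must be zero.

\textbf{Step 2: The take-off time.} Since $h > 0$ on $(p,q)$, Step 1 implies that $\ddot h > 0$ at points arbitrarily close to $p$. At these points $\xi < 0$ and $z > 0$. Hence $\xi(p) \le 0$, and $z$ takes positive values in every right neighborhood of $\tau$. This excludes $\tau = t_0$, because $z(t_0) = 0$ and $\dot z(t_0) = -v$. It also excludes $\tau \in (t_0,t_1)$, because then $z(\tau) = -\zeta(\tau) < 0$. Thus $\tau \in [t_1,t_*]$ and $\dot z(\tau) = -\dot\zeta(\tau) > 0$.

\textbf{Step 3: There is no return.} Let $p$ be close enough to $\tau$ that $w \coloneqq \dot z(p) > 0$. By \eqref{laws} with $\mu = 0$, on $(p,q)$ we have
\[
\dot z + a\dot h = w, \qquad \dot z^2 + a\dot h^2 + 2aB(\xi) = w^2 + 2aB(\xi(p)).
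\]
Suppose that $q < \infty$, so that $h(q) = 0$ and $\dot h(q^-) \le 0$. The first identity gives $\dot z(q) \ge w$ and, after integration,
\[
\xi(q) = \xi(p) - w(q-p) < \xi(p) \le 0.
\]
Then $B(\xi(q)) > B(\xi(p))$ by (B.4), which contradicts the second identity as $t \to q^-$. So every component that starts close to $\tau$ is unbounded. There is at most one unbounded component, and it must therefore be $(\tau,\infty)$. Moreover, $\dot\xi(\tau^+) = -\dot z(\tau) = \dot\zeta(\tau)$.

For the last assertion, take a sequence that realizes the lower limit, and extract a locally uniformly convergent subsequence of $(h_n,\xi_n)$ by Lemma \ref{impulse} and the Arzel\`a--Ascoli theorem. Its limit satisfies $h(T) > 0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Brenner} H.~Brenner, \emph{The slow motion of a sphere through a viscous fluid towards a plane surface}, Chem. Eng. Sci. 16 (1961), 242--251.

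\bibitem{Corti} D.~C.~Corti, J.~Fara, M.~A.~Fern\'andez, S.~Frei, T.~Knoke, S.~Schwarzacher, K.~T\r{u}ma, and T.~Wick, \emph{A numerical benchmark for fluid--structure--contact interaction}, arXiv:2609.18854 (2026).

\bibitem{DSH} R.~H.~Davis, J.-M.~Serayssol, and E.~J.~Hinch, \emph{The elastohydrodynamic collision of two spheres}, J. Fluid Mech. 163 (1986), 479--497.

\bibitem{Fara} J.~Fara, S.~Schwarzacher, and K.~T\r{u}ma, \emph{Geometric re-meshing strategies to simulate contactless rebounds of elastic solids in fluids}, arXiv:2310.02123 (2023).

\bibitem{GSST} G.~Gravina, S.~Schwarzacher, O.~Sou\v{c}ek, and K.~T\r{u}ma, \emph{Contactless rebound of elastic bodies in a viscous incompressible fluid}, arXiv:2011.01932 (2020); published in J. Fluid Mech. 942 (2022), A34.

\bibitem{Hartman} P.~Hartman, \emph{Ordinary Differential Equations}, Wiley, New York, 1964.

\bibitem{Hesla} T.~I.~Hesla, \emph{Collisions of smooth bodies in viscous fluids: a mathematical investigation}, PhD thesis, University of Minnesota, 2004.

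\bibitem{Hillairet} M.~Hillairet, \emph{Lack of collision between solid bodies in a 2D incompressible viscous flow}, Comm. Partial Differential Equations 32 (2007), 1345--1371.

\bibitem{HT} M.~Hillairet and T.~Takahashi, \emph{Collisions in three-dimensional fluid structure interaction problems}, SIAM J. Math. Anal. 40 (2009), 2451--2477.

\bibitem{Lefebvre} A.~Lefebvre, \emph{Numerical simulation of gluey particles}, ESAIM Math. Model. Numer. Anal. 43 (2009), 53--80.

\bibitem{Maury} B.~Maury, \emph{A gluey particle model}, ESAIM Proc. 18 (2007), 133--142.

\bibitem{Richter} T.~Richter, \emph{Elastic rebound in viscous fluid: an efficient rigid--elastic splitting with an asymptotic gap model}, arXiv:2611.32010 (2026).

\bibitem{Starovoitov} V.~N.~Starovoitov, \emph{Behavior of a rigid body in an incompressible viscous fluid near a boundary}, in Free Boundary Problems (Trento, 2002), Internat. Ser. Numer. Math. 147, Birkh\"auser, Basel, 2004, 313--327.

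\end{thebibliography}

\end{document}
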